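\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\calclayout
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\renewcommand{\P}{\mathcal P}
\renewcommand{\L}{\mathcal L}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[The structure theorem by averaging]{The structure theorem for elliptic, parabolic and Kolmogorov measures by averaging over translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^m$ be the region above a Lipschitz graph, and let $\omega_\E$, $\omega_\P$, $\omega_\K$ be the boundary measures of
\[
\nabla_X\cdot(A(X)\nabla_X),\quad \nabla_X\cdot(A(X)\nabla_X)-\partial_t,\quad \nabla_X\cdot(A(X)\nabla_X)+X\cdot\nabla_Y-\partial_t
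\]
in $\Omega$, $\Omega\times\R$ and $\Omega\times\R^m\times\R$. Litsg{\aa}rd and Nystr\"om showed, by means of Green functions and boundary Harnack inequalities for Kolmogorov operators, that reverse H\"older estimates pass from $\omega_\E$ to $\omega_\P$ and $\omega_\K$. We give a short proof which needs neither tool. The integral of a solution in $(Y,t)$ solves the elliptic equation. This fact, the interior Harnack inequality and one barrier show that on each surface cube $\omega_\P$ and $\omega_\K$ are comparable, as measures, to products of $\omega_\E$ with normalized Lebesgue measure. The same method gives existence and uniqueness in the $L^p$ Dirichlet problem.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m\geq2$, let
\[
\Omega=\{X=(x,x_m)\in\R^{m-1}\times\R\mid x_m>\psi(x)\},
\]
and consider the elliptic, parabolic and Kolmogorov operators
\[
\L_\E:=\nabla_X\cdot(A(X)\nabla_X),\qquad \L_\P:=\L_\E-\partial_t,\qquad \L_\K:=\L_\E+X\cdot\nabla_Y-\partial_t
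\]
in $\Omega$, $\Omega\times\R$ and $\D:=\Omega\times\R^m\times\R$, respectively. We write $Z=(Y,t)\in\R^{m+1}$ and $\Sigma:=\partial\D$. The surface measure on $\partial\Omega$ is $\sigma_\E$, and $\d\sigma_\P:=\d\sigma_\E\d t$, $\d\sigma_\K:=\d\sigma_\E\d Z$. Our hypotheses are those of \cite{LN3}:
\begin{equation}\label{hyp}
\begin{split}
(i)\ &\text{$\psi$ is Lipschitz with constant $M>0$,}\\
(ii)\ &\text{$A$ is real and symmetric, and $\kappa^{-1}|\zeta|^2\leq A(X)\zeta\cdot\zeta\leq\kappa|\zeta|^2$,}\\
(iii)\ &\text{$A$ is smooth, and is the identity outside a compact subset of $\R^m$.}
\end{split}
\end{equation}
Condition $(iii)$ is qualitative and has no effect on any constant.

The structure theorem of Litsg{\aa}rd and Nystr\"om \cite{LN3} compares the boundary measures $\omega_\E$, $\omega_\P$, $\omega_\K$ of the three operators. It shows that a reverse H\"older inequality for the elliptic Poisson kernel is inherited, with the same exponent, by the other two kernels. For instance, the theorem of Fabes and Salsa \cite{FS} on caloric measure becomes a corollary of Dahlberg's theorem \cite{D}. The inequality for $\omega_\K$ governs the following problem, the notation for which is explained in Section \ref{secpre}.

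\begin{definition}\label{solv}
Let $1<p<\infty$. The problem $D^p_\K$ is \emph{solvable} if every $f\in L^p(\Sigma,\d\sigma_\K)$ is the non-tangential limit, almost everywhere, of a solution $u$ to $\L_\K u=0$ in $\D$ with $\|N(u)\|_p\leq C\|f\|_p$, this solution being the bounded continuous one when $f\in C_c(\Sigma)$. It is \emph{uniquely solvable} if, in addition, no other solution with $N(u)\in L^p$ has the same limits.
\end{definition}

The clause on continuous data is the customary one, and it is how the definition is used in \cite[Section 6]{LN3}.

In this paper we give a new proof of all three structural theorems of \cite{LN3}. They are contained in Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} below. The applications in \cite{LN3}, which combine these theorems with the elliptic results of \cite{JK,KS} and lead to homogenization, are not repeated here.

The original proof rests on the potential theory developed in \cite{LN2}. It converts the measures into Green functions, compares the values of the Green function at forward and backward reference points, and applies the boundary Harnack inequality for quotients together with bounds for the fundamental solution. A dyadic covering argument then gives absolute continuity. We know of no other proof, and the recent papers \cite{N1,N2} refer to \cite{LN3} for the result.

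We use none of these tools. Our starting point is that neither $\L_\K$ nor $\D$ changes under translations in $Z$. Consequently the solution $u_f$ with data $f\geq0$ satisfies
\begin{equation}\label{idea}
\int_{\R^{m+1}}u_f(X,Z)\d Z=\int_{\partial\Omega}\int_{\R^{m+1}}f(\xi,Z)\d Z\d\omega_\E^X(\xi).
\end{equation}
By the interior Harnack inequality, a value of $u_f$ is at most a constant times an average over later times. With \eqref{idea} this bounds $\omega_\K$ from above by $\omega_\E\otimes\d Z$. The same value is at least a constant times an average over earlier times. This gives the opposite bound once we know that half of the integral in \eqref{idea} comes from a box of controlled size, and we obtain that fact from an elliptic barrier. As the two bounds are inequalities between measures, the statements about Poisson kernels follow at once.

Apart from the existence of the measures and the smoothness of solutions, the proofs of Theorems \ref{thm1} and \ref{thm2} quote only the interior Harnack inequality of Golse, Imbert, Mouhot and Vasseur \cite{GIMV} and the elliptic De Giorgi--Nash--Moser estimates. For Theorem \ref{thm3} we also quote the maximal theorem and two classical facts about elliptic measure.

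Several ingredients have precedents. Invariance under translations in time is exploited in \cite{FS,FGS}, and invariance in $y_m$ in \cite{NP,LN2}. Lemma \ref{growth} is a version of the classical argument behind the Carleson estimate; see \cite{CFMS,DS}, and \cite{CNP,LN2} for Kolmogorov operators. Harnack chains along admissible curves are taken from \cite{CNP,AEP}. In \cite[Lemma 5.1]{N2} an elliptic Dirichlet estimate is recovered from a parabolic one by freezing the data on long time intervals, which is akin to the first part of Lemma \ref{average}. The passage from reverse H\"older inequalities to maximal function bounds follows the usual pattern of \cite{Ke,LN3}.

Section \ref{secpre} fixes the notation, and Section \ref{secstate} contains the statements. In Section \ref{secloc} we record the Harnack inequalities and prove the boundary decay that we need. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{secproof}, and Theorem \ref{thm3} in Section \ref{secdp}.

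\section{Preliminaries}\label{secpre}

\subsection{Group law and cubes}
Points of $\R^{2m+1}$ are written $P=(X,Z)=(X,Y,t)$. We use the group law, the dilations and the gauge
\begin{gather*}
(\tilde X,\tilde Y,\tilde t)\circ(X,Y,t)=(\tilde X+X,\tilde Y+Y-t\tilde X,\tilde t+t),\\
\delta_r(X,Y,t)=(rX,r^3Y,r^2t),\qquad \|P\|=\max\{|X|_\infty,|Y|_\infty^{1/3},|t|^{1/2}\}.
\end{gather*}
Since $r^3+s^3+rs^2\leq(r+s)^3$, we have $\|\tilde P\circ P\|\leq\|\tilde P\|+\|P\|$. Put $Q_r(P_0):=\{P\mid \|P_0^{-1}\circ P\|<r\}$.

The height of $P$ above the boundary is $\lambda(P)=\lambda(X):=x_m-\psi(x)$. We set $\hat X:=X-\lambda(X)e_m$ and $\hat P:=(\hat X,Z)$, so that $P=\hat P\circ(\lambda(P)e_m,0,0)$. Note that
\begin{equation}\label{inside}
Q_r(P)\subset\D\quad\text{if}\quad 0<r\leq\lambda(P)/M_1,\qquad M_1:=1+\sqrt m\,M.
\end{equation}

\subsection{Surface cubes and poles}
For $P_0=(X_0,Y_0,t_0)\in\Sigma$, the surface cube $\Delta=\Delta_r(P_0):=\Sigma\cap Q_r(P_0)$ is the product $I_r(X_0)\times J_r(P_0)$ of
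\begin{align*}
I_r(X_0)&:=\{\xi\in\partial\Omega\mid |\xi-X_0|_\infty<r\},\\
J_r(P_0)&:=\{(Y,t)\mid |Y-Y_0+(t-t_0)X_0|_\infty<r^3,\ |t-t_0|<r^2\}.
\end{align*}
The center is omitted when it is the origin. Let $\pi_X$ and $\pi_{X,t}$ be the coordinate projections, and put $n:=3m+2$. Then $\sigma_\E(I_r(X_0))\approx r^{m-1}$ and
\begin{equation}\label{volumes}
\sigma_\K(\Delta)=2^{m+1}r^n\sigma_\E(\pi_X\Delta),\qquad \sigma_\P(\pi_{X,t}\Delta)=2r^2\sigma_\E(\pi_X\Delta).
\end{equation}
As in \cite{LN3}, the pole attached to $\Delta$ is
\[
A^+_{c\Delta,\Lambda}:=P_0\circ\delta_r\bigl(\Lambda ce_m,-\tfrac23\Lambda c^3e_m,c^2\bigr),\qquad c,\Lambda\geq1.
\]

\subsection{Solutions and boundary measures}
By \eqref{hyp} and H\"ormander's theorem \cite{H}, every distributional solution to $\L_\K u=0$ is smooth. Thus weak and classical solutions coincide, and a locally uniform limit of solutions is a solution. A solution to $\L_\E u=0$ or $\L_\P u=0$ is also a solution to $\L_\K u=0$, independent of $Z$ or of $Y$.

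The measures are defined through the continuous Dirichlet problem, see \cite{LN1}. Each $f\in C_c(\Sigma)$ is the boundary value of a unique bounded solution $u_f\in C(\overline\D)$, and $\omega_\K^P$ is the probability measure on $\Sigma$ for which $u_f(P)=\int f\d\omega_\K^P$. The measures $\omega_\P^{(X,t)}$ and $\omega_\E^X$ are defined in the same way, and we write $h_\varphi(X):=\int\varphi\d\omega_\E^X$. Their densities with respect to $\sigma_\K$, $\sigma_\P$, $\sigma_\E$, when they exist, are $K_\K^P$, $K_\P^{(X,t)}$, $K_\E^X$. All measures below are Radon measures. To prove an inequality between two of them on an open set, it therefore suffices to test it on non-negative continuous functions with compact support in that set.

\subsection{Non-tangential maximal functions}
These are needed only for Theorem \ref{thm3}. Let $|P|_\K:=|X|+|Y|^{1/3}+|t|^{1/2}$ and $d(P,\tilde P):=\frac12(|\tilde P^{-1}\circ P|_\K+|P^{-1}\circ\tilde P|_\K)$. Fix an aperture $\eta=\eta(M)$ with $1<\eta<\sqrt{1+M^{-2}}$, and for $P_0\in\Sigma$ set
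\[
\Gamma(P_0):=\{P\in\D\mid d(P,P_0)<\eta|x_m-\psi(x_0)|\},\qquad N(u)(P_0):=\sup_{\Gamma(P_0)}|u|.
\]
We write $N_\epsilon(u)$ when the supremum is restricted to $\lambda(P)\leq\epsilon$. For some $b=b(m,M)\in(0,1)$,
\begin{align}
&\|P_0^{-1}\circ P\|\approx\lambda(P)\quad\text{if }P\in\Gamma(P_0),\label{cone1}\\
&P\in\Gamma(P_0)\quad\text{if }P\in\D\text{ and }P_0\in\Delta_{b\lambda(P)}(\hat P).\label{cone2}
\end{align}
Indeed, if $P_0=0$ and $P\in\Gamma(0)$, then $|\psi(x)|\leq M\sqrt{\eta^2-1}\,|x_m|$ with $M\sqrt{\eta^2-1}<1$, so that $\lambda(P)\approx x_m\approx\|P\|$. If $\hat P=0$, $\lambda(P)=1$ and $P_0\in\Delta_b$, then $d(P,P_0)\leq1+Cb^{2/3}$ and $|x_m-\psi(x_0)|\geq1-b$. The general cases follow by translation and dilation.

\subsection{Conventions}
The letter $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $m$, $\kappa$ and $M$, unless further dependence is indicated. Given $P_0\in\Sigma$ and $r>0$, the substitution $P\mapsto P_0\circ\delta_rP$ preserves the form of the three operators and the hypotheses \eqref{hyp}, with the same $\kappa$ and $M$. It transports the boundary measures, cubes, cones and poles, and it acts on $Z$ by an affine map with Jacobian $r^n$. To \emph{normalize} $(P_0,r)$ means to reduce in this way to $P_0=0$ and $r=1$.

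\section{Statements of the theorems}\label{secstate}

Our main estimate identifies $\omega_\K$ and $\omega_\P$ on a surface cube up to a bounded factor. No absolute continuity is assumed.

\begin{theorem}\label{thm1}
Assume \eqref{hyp}. There is $c_0=c_0(m,\kappa,M)$ with the following property. Let $c\geq c_0$, $\Lambda\geq1$ and $\Delta=\Delta_r(P_0)$, and write $P^+=(X^+,Y^+,t^+):=A^+_{c\Delta,\Lambda}$. Then, as measures,
\begin{align}
\omega_\K^{P^+}&\approx r^{-n}\,\omega_\E^{X^+}\otimes\d Y\d t&&\text{on }\Delta,\label{mainK}\\
\omega_\P^{(X^+,t^+)}&\approx r^{-2}\,\omega_\E^{X^+}\otimes\d t&&\text{on }\pi_{X,t}\Delta.\label{mainP}
\end{align}
In particular, for every surface cube $\tilde\Delta\subset\Delta$,
\begin{equation}\label{cubes}
\frac{\sigma_\K(\Delta)\,\omega_\K^{P^+}(\tilde\Delta)}{\sigma_\K(\tilde\Delta)}\approx
\frac{\sigma_\P(\pi_{X,t}\Delta)\,\omega_\P^{(X^+,t^+)}(\pi_{X,t}\tilde\Delta)}{\sigma_\P(\pi_{X,t}\tilde\Delta)}\approx
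\frac{\sigma_\E(\pi_X\Delta)\,\omega_\E^{X^+}(\pi_X\tilde\Delta)}{\sigma_\E(\pi_X\tilde\Delta)}.
\end{equation}
The constants depend only on $m,\kappa,M,c,\Lambda$.
\end{theorem}

In the next two theorems $c\geq c_0$ and $\Lambda\geq1$ are fixed. With $c=c_0$ and $\Lambda=1$, for example, they introduce no new dependence in the constants. For $1<q<\infty$ we say that $k\geq0$ belongs to $B_q(\Delta,\d\sigma_\K)$ with constant $\Theta$ if
\[
\Bigl(\fint_{\tilde\Delta}k^q\d\sigma_\K\Bigr)^{1/q}\leq\Theta\fint_{\tilde\Delta}k\d\sigma_\K
\]
for all surface cubes $\tilde\Delta\subset\Delta$. Replacing $\tilde\Delta$ by its projections defines $B_q(\pi_{X,t}\Delta,\d\sigma_\P)$ and $B_q(\pi_X\Delta,\d\sigma_\E)$.

\begin{theorem}\label{thm2}
Assume \eqref{hyp}, and let $\Delta$ and $P^+$ be as above. If one of $\omega_\E^{X^+}$, $\omega_\P^{(X^+,t^+)}$, $\omega_\K^{P^+}$ is mutually absolutely continuous with its surface measure, on $\pi_X\Delta$, $\pi_{X,t}\Delta$, $\Delta$ respectively, then all three are. In that case
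\begin{equation}\label{kernels}
r^nK_\K^{P^+}(\xi,Y,t)\approx r^2K_\P^{(X^+,t^+)}(\xi,t)\approx K_\E^{X^+}(\xi)\quad\text{for a.e. }(\xi,Y,t)\in\Delta.
\end{equation}
If one of the kernels lies in its class $B_q$ with constant $\Theta$, then the other two lie in theirs with constant $C\Theta$, where $C=C(m,\kappa,M,c,\Lambda)$.
\end{theorem}

\begin{theorem}\label{thm3}
Assume \eqref{hyp}, and let $1<p<\infty$ and $1/p+1/q=1$. Suppose that for every surface cube $\Delta$, with $P^+=A^+_{c\Delta,\Lambda}$, the measures $\omega_\K^{P^+}$ and $\sigma_\K$ are mutually absolutely continuous on $\Delta$. Then the following are equivalent:
\begin{itemize}
\item[$(i)$] $K_\K^{P^+}\in B_q(\Delta,\d\sigma_\K)$ for all $\Delta$, with a constant independent of $\Delta$;
\item[$(ii)$] $D^p_\K$ is solvable.
\end{itemize}
When they hold, $D_\K^p$ is uniquely solvable.
\end{theorem}

\section{Harnack inequalities and boundary decay}\label{secloc}

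\subsection{Interior estimates}
The only quantitative result about $\L_\K$ that we quote is the interior Harnack inequality \cite[Theorem 4 in the arXiv version]{GIMV}. After the reflection $Y\mapsto-Y$, a translation and a dilation, it gives $0<a<\theta<1$ and $C$, depending only on $m$ and $\kappa$, such that every solution $u\geq0$ in $Q_r(P)$ satisfies
\begin{equation}\label{harnack}
u\bigl(P\circ\delta_r(X',Y',t')\bigr)\leq Cu(P)\quad\text{if}\quad\max\{|X'|_\infty,|Y'|_\infty,|t'+\theta|\}<a.
\end{equation}

Suppose that $0\in\partial\Omega$ and that $h\geq0$ solves $\L_\E h=0$ in $\Omega$. A point $X\in\Omega$ with $|X|_\infty<3\rho$ is joined to $\rho e_m$ by a Harnack chain of at most $C(1+\log^+(\rho/\lambda(X)))$ balls. Moser's inequality \cite[Theorem 8.20]{GT} therefore yields $\gamma=\gamma(m,\kappa,M)>0$ such that
\begin{equation}\label{ellchain}
h(X)\lesssim(\rho/\lambda(X))^\gamma h(\rho e_m)\qquad(X\in\Omega,\ |X|_\infty<3\rho).
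\end{equation}
It also gives $h(\rho e_m)\approx h(\rho'e_m)$ when $\rho\approx\rho'$.

\subsection{Decay at the boundary}

\begin{lemma}\label{barrier}
There is $\alpha=\alpha(m,\kappa,M)\in(0,1)$ with the following property. Let $U\subset\D$ be open, let $P_0\in\Sigma$, and let $u\in C(\overline U)$ solve $\L_\K u=0$ in $U$, with $u\leq0$ on $\partial U\cap Q_\rho(P_0)$. Then
\[
u(P)\lesssim\bigl(\|P_0^{-1}\circ P\|/\rho\bigr)^\alpha\sup_{U\cap Q_\rho(P_0)}u^+\qquad(P\in U\cap Q_\rho(P_0)).
\]
In particular, if $u$ is bounded and $u\leq0$ on $\partial U$, then $u\leq0$ in $U$.
\end{lemma}

\begin{proof}
Normalize $(P_0,\rho)$ and assume that the supremum is $1$. The set $O:=\Omega\cap(-1,1)^m$ satisfies an exterior cone condition, and the cone at $0$ depends only on $M$. Solve
\[
\L_\E\phi=-2m-2\ \text{ in }O,\qquad\phi=|X|^2\ \text{ on }\partial O.
\]
By the elliptic maximum principle and boundary H\"older estimate \cite[Theorems 8.16, 8.27, 8.30]{GT}, $\phi\in C(\overline O)$ and $0\leq\phi(X)\lesssim|X|^\alpha$. The function $\Phi:=\phi(X)+|Y|^2+t^2$ satisfies
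\[
\L_\K\Phi=-2m-2+2X\cdot Y-2t<0\quad\text{in }\D\cap Q_1,
\]
so $u-\Phi$ has no local maximum in $U\cap Q_1$. On $\partial U\cap Q_1$ we have $u\leq0\leq\Phi$, and on $\overline\D\cap\partial Q_1$ we have $\Phi\geq1$. Hence $u(P)\leq\Phi(P)\lesssim\|P\|^\alpha$ in $U\cap Q_1$. For the last assertion let $\rho\to\infty$.
\end{proof}

In this estimate the supremum may be replaced by any polynomial bound.

\begin{lemma}\label{growth}
Let $P_0\in\Sigma$ and $\beta>0$. Suppose that a solution $0\leq u\in C(\overline\D)$ vanishes on $\Delta_\rho(P_0)$ and satisfies $u\leq B(\rho/\lambda)^\beta$ in $\D\cap Q_\rho(P_0)$. Then, with $C=C(m,\kappa,M,\beta)$,
\[
u(P)\leq CB\bigl(\|P_0^{-1}\circ P\|/\rho\bigr)^\alpha\qquad(P\in\D\cap Q_{\rho/2}(P_0)).
\]
\end{lemma}

\begin{proof}
Normalize $(P_0,\rho)$, take $B=1$, and let $S:=\sup_{\D\cap Q_1}(1-\|P\|)^\beta u(P)<\infty$. Consider $P\in\D\cap Q_1$, $s:=1-\|P\|$ and $0<\epsilon\leq1/4$. If $\lambda(P)\geq\epsilon s$, then $s^\beta u(P)\leq\epsilon^{-\beta}$. If $\lambda(P)<\epsilon s$, then $P\in Q_{s/4}(\hat P)\subset Q_{1-s/2}$, and Lemma \ref{barrier} in $Q_{s/4}(\hat P)$ gives
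\[
s^\beta u(P)\leq C(4\epsilon)^\alpha2^\beta S.
\]
Choose $\epsilon$ so that the right side is at most $S/2$. Then $S\leq\epsilon^{-\beta}$, so $u\leq(2/\epsilon)^\beta$ in $\D\cap Q_{1/2}$. Now apply Lemma \ref{barrier} in $Q_{1/2}$.
\end{proof}

The next estimate is a classical elliptic one \cite{CFMS}. We include the proof, which is now immediate.

\begin{lemma}\label{far}
If $0\in\partial\Omega$ and $0\leq\varphi\in C_c(I_1)$, then $h_\varphi(X)\lesssim h_\varphi(e_m)$ for all $X\in\Omega$ with $|X|_\infty\geq2$.
\end{lemma}

\begin{proof}
By the last assertion of Lemma \ref{barrier}, with $U=\D\cap\{|X|_\infty>2\}$, we may assume that $|X|_\infty=2$. If $\lambda(X)\geq1/4$, use \eqref{ellchain} with $\rho=1$. Otherwise apply Lemma \ref{growth} in $Q_{1/2}((\hat X,0))$. In that cube $h_\varphi$ has zero boundary values, and $h_\varphi\lesssim\lambda^{-\gamma}h_\varphi(e_m)$ by \eqref{ellchain}.
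\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{secproof}

\subsection{Averaging over translations}
For $X\in\Omega$ let $\nu_X:=\omega_\K^{(X,0)}$.

\begin{lemma}\label{average}
The images of $\omega_\K^{(X,Y,t)}$ under $\pi_X$ and $\pi_{X,t}$ are $\omega_\E^X$ and $\omega_\P^{(X,t)}$. Every bounded solution $u\in C(\overline\D)$ satisfies
\begin{equation}\label{conv}
u(X,Z)=\int_\Sigma u(\xi,Z+Z')\d\nu_X(\xi,Z').
\end{equation}
\end{lemma}

\begin{proof}
Fix $P_0\in\Sigma$ and choose $\chi_\rho\in C_c(\Sigma)$ with $0\leq\chi_\rho\leq1$ and $\chi_\rho=1$ on $\Delta_\rho(P_0)$. The solution $u-u_{\chi_\rho u}$ is bounded by $2\sup|u|$ and vanishes on $\Delta_\rho(P_0)$. By Lemma \ref{barrier} it tends to zero pointwise as $\rho\to\infty$. Thus $u(P)=\int u\d\omega_\K^P$. Applied to elliptic and parabolic solutions with compactly supported continuous data, this identifies the two images. Applied at $P=(X,0)$ to the solution $u(\cdot,Z+\cdot)$, it gives \eqref{conv}.
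\end{proof}

Let $0\leq f\in C_c(\Sigma)$. Integrating \eqref{conv} in $Z$, and using that the image of $\nu_X$ under $\pi_X$ is $\omega_\E^X$, we obtain \eqref{idea}. Likewise, if $v$ is the parabolic solution with data $0\leq g\in C_c(\partial\Omega\times\R)$, integration of \eqref{conv} in $t$ gives
\begin{equation}\label{ideaP}
\int_\R v(X,t)\d t=\int_{\partial\Omega}\int_\R g(\xi,t)\d t\d\omega_\E^X(\xi).
\end{equation}

\subsection{The upper bounds}
These hold on the whole boundary and for every pole.

\begin{lemma}\label{upper}
For all $(X,Y,t)\in\D$,
\[
\omega_\K^{(X,Y,t)}\lesssim\lambda(X)^{-n}\,\omega_\E^X\otimes\d Z,\qquad\omega_\P^{(X,t)}\lesssim\lambda(X)^{-2}\,\omega_\E^X\otimes\d t.
\]
\end{lemma}

\begin{proof}
Let $u\geq0$ be a solution in $\D$ and let $r:=\lambda(X)/M_1$. Since
\[
(X,Y,t)=(X,Y-Y'+t'X,t-t')\circ(0,Y',t'),
\]
\eqref{inside} and \eqref{harnack} show that
\[
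u(X,Y,t)\lesssim u(X,Y-Y'+t'X,t-t')\quad\text{if }|Y'|_\infty<ar^3,\ |t'+\theta r^2|<ar^2.
\]
Take $u=u_f$ and average over this box, which has measure $(2a)^{m+1}r^n$. The map $(Y',t')\mapsto(Y-Y'+t'X,t-t')$ preserves Lebesgue measure, so $u_f(X,Y,t)\lesssim r^{-n}\int u_f(X,Z)\d Z$. By \eqref{idea} this is the first bound. For the second, take $u=v$, average in $t'$ only, and use \eqref{ideaP}.
\end{proof}

\subsection{The lower bounds}
We first localize \eqref{idea}.

\begin{lemma}\label{local}
Let $0\in\partial\Omega$. There is $R=R(m,\kappa,M)>2$ such that
\[
\int_{J_{3R}}u_f(e_m,Z)\d Z\geq\frac12\int_\Sigma f\d\omega_\E^{e_m}\d Z\qquad\text{for all }0\leq f\in C_c(\Delta_1).
\]
\end{lemma}

\begin{proof}
Put $\varphi(\xi):=\int f(\xi,Z)\d Z$. Then $\varphi\in C_c(I_1)$, and the right side is $h_\varphi(e_m)/2$. Given $R>2$, choose $\chi\in C_c(J_{2R})$ with $0\leq\chi\leq1$ and $\chi=1$ on $J_R$. By Lemma \ref{average}, the solution
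\[
w(P):=h_\varphi(X)-u_{\varphi\chi}(P)=\int_\Sigma\varphi(\xi)(1-\chi(Z'))\d\omega_\K^P(\xi,Z')
\]
satisfies $0\leq w\leq h_\varphi$. It is continuous on $\overline\D$ and vanishes on $\Delta_R$. By \eqref{ellchain} and Lemma \ref{far},
\[
w\lesssim(R/\lambda)^\gamma h_\varphi(Re_m)\lesssim(R/\lambda)^\gamma h_\varphi(e_m)\quad\text{in }\D\cap Q_R.
\]
Lemma \ref{growth} gives $w(e_m,0)\leq CR^{-\alpha}h_\varphi(e_m)$, with $C$ independent of $R$. Fix $R$ so that $CR^{-\alpha}\leq1/2$.

If $Z'\in J_{2R}$, then $f(\xi,Z+Z')=0$ for $Z\notin J_{3R}$. Hence, by \eqref{conv},
\[
\int_{J_{3R}}u_f(e_m,Z)\d Z\geq\int_\Sigma\varphi(\xi)\chi(Z')\d\nu_{e_m}(\xi,Z')=h_\varphi(e_m)-w(e_m,0)\geq\tfrac12h_\varphi(e_m).\qedhere
\]
\end{proof}

Next we show that the whole box $\{e_m\}\times J_{3R}$ can be reached from the pole.

\begin{lemma}\label{reach}
Let $0\in\partial\Omega$, and let $R$ be as in Lemma \ref{local}. There is $c_0=c_0(m,\kappa,M)$ such that, for $c\geq c_0$, $\Lambda\geq1$ and every solution $u\geq0$ in $\D$,
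\[
\sup_{Z\in J_{3R}}u(e_m,Z)\leq C(m,\kappa,M,c,\Lambda)\,u\bigl(\Lambda ce_m,-\tfrac23\Lambda c^3e_m,c^2\bigr).
\]
\end{lemma}

\begin{proof}
Denote the point on the right by $P^+=(X^+,Y^+,c^2)$. Given $(Y,t)\in J_{3R}$, set
\[
T:=c^2-t,\qquad W:=\frac2T(Y-Y^+)-\frac12(X^++e_m).
\]
As $c\to\infty$ we have $T/c^2\to1$ and $W/(\Lambda c)\to(\frac43-\frac12)e_m=\frac56e_m$, uniformly in $(Y,t)\in J_{3R}$ and $\Lambda\geq1$. Choose $c_0$ so that, for $c\geq c_0$, we have $c^2/2\leq T\leq2c^2$ and $W$ lies in the set $\{x_m\geq1+M|x|\}$. This set is convex, it contains $X^+$ and $e_m$, and $\lambda\geq1$ on it.

Let $X(s)$, $0\leq s\leq T$, move linearly from $X^+$ to $W$ and then from $W$ to $e_m$, spending time $T/2$ on each segment. Then $\lambda(X(s))\geq1$, the speed is at most some $L=L(m,\kappa,M,c,\Lambda)$, and
\[
\int_0^TX(s)\d s=\frac T4(X^++2W+e_m)=Y-Y^+.
\]
Thus $P(s):=(X(s),Y^++\int_0^sX(\tau)\d\tau,c^2-s)$ runs from $P^+$ to $(e_m,Y,t)$. Divide $[0,T]$ into $k$ steps of length $T/k=\theta\rho^2$. Over one step,
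\begin{align*}
P(s)^{-1}\circ P(s+\theta\rho^2)&=\Bigl(X(s+\theta\rho^2)-X(s),\int_s^{s+\theta\rho^2}(X(\tau)-X(s))\d\tau,-\theta\rho^2\Bigr)\\
&=\delta_\rho(X',Y',-\theta),\qquad\text{where }|X'|,|Y'|\leq L\rho.
\end{align*}
Take $k=k(m,\kappa,M,c,\Lambda)$ so large that $L\rho<a$ and $\rho\leq1/M_1$. By \eqref{inside} we may apply \eqref{harnack} at each step, and so $u(e_m,Y,t)\leq C^ku(P^+)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Constants may now depend on $c$ and $\Lambda$. Normalize $(P_0,r)$. Since $\lambda(X^+)=\Lambda c$, Lemma \ref{upper} gives the upper bounds in \eqref{mainK} and \eqref{mainP}. For $0\leq f\in C_c(\Delta_1)$, Lemma \ref{reach}, Lemma \ref{local} and the elliptic Harnack inequality give
\[
\int f\d\omega_\K^{P^+}=u_f(P^+)\gtrsim\int_{J_{3R}}u_f(e_m,Z)\d Z\gtrsim\int f\d\omega_\E^{e_m}\d Z\approx\int f\d\omega_\E^{X^+}\d Z.
\]
This proves \eqref{mainK}. If $S\subset\pi_{X,t}\Delta_1$ is a Borel set, then Lemma \ref{average} and \eqref{mainK} yield
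\[
\omega_\P^{(X^+,t^+)}(S)\geq\omega_\K^{P^+}\bigl(\Delta_1\cap\pi_{X,t}^{-1}S\bigr)\gtrsim(\omega_\E^{X^+}\otimes\d t)(S),
\]
which completes \eqref{mainP}. Finally, evaluate \eqref{mainK} and \eqref{mainP} on the product sets $\tilde\Delta$ and $\pi_{X,t}\tilde\Delta$. Together with \eqref{volumes}, this gives \eqref{cubes}.\qed

\subsection{Proof of Theorem \ref{thm2}}
The measures $\omega_\E^{X^+}$ and $\sigma_\E$ have the same null sets in $\pi_X\Delta$ if and only if their products with $\d Z$ have the same null sets in $\Delta$. The same is true of their products with $\d t$ in $\pi_{X,t}\Delta$. The first assertion therefore follows from \eqref{mainK} and \eqref{mainP}, and \eqref{kernels} follows by taking densities. Since every $\tilde\Delta\subset\Delta$ is a product set, \eqref{kernels} gives
\[
r^n\Bigl(\fint_{\tilde\Delta}(K_\K^{P^+})^\ell\d\sigma_\K\Bigr)^{1/\ell}\approx r^2\Bigl(\fint_{\pi_{X,t}\tilde\Delta}(K_\P^{(X^+,t^+)})^\ell\d\sigma_\P\Bigr)^{1/\ell}\approx\Bigl(\fint_{\pi_X\tilde\Delta}(K_\E^{X^+})^\ell\d\sigma_\E\Bigr)^{1/\ell}
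\]
for $\ell=1$ and $\ell=q$. This proves the last assertion.\qed

\section{The $L^p$ Dirichlet problem: proof of Theorem \ref{thm3}}\label{secdp}

Here constants may also depend on $c$, $\Lambda$, $p$, and the constant in whichever of $(i)$ and $(ii)$ is assumed. By Theorem \ref{thm2} and the elliptic Harnack inequality, $\omega_\E^X\ll\sigma_\E$ for every $X\in\Omega$. By Lemma \ref{upper}, $\omega_\K^P\ll\sigma_\K$ for every $P\in\D$. Consider the elliptic condition
\begin{equation}\label{Eq}
\Bigl(\fint_{I_\rho(\xi)}(K_\E^{\xi+\rho e_m})^q\d\sigma_\E\Bigr)^{1/q}\lesssim\rho^{1-m}\qquad(\xi\in\partial\Omega,\ \rho>0).
\end{equation}
We quote two classical facts about it.
\begin{itemize}
\item[(a)] \eqref{Eq} holds if and only if $K_\E^{X^+}\in B_q(\pi_X\Delta,\d\sigma_\E)$ uniformly in $\Delta$. One direction uses only $\tilde\Delta=\Delta$ and the Harnack inequality. The other follows from the elliptic change of pole formula \cite{CFMS}, \cite[Section 1.3]{Ke}: if $\tilde\Delta\subset\Delta$ and $\pi_X\tilde\Delta=I_\rho(\xi)$, then $K_\E^{X^+}\approx\omega_\E^{X^+}(I_\rho(\xi))K_\E^{\xi+\rho e_m}$ on $I_\rho(\xi)$.
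\item[(b)] If \eqref{Eq} holds, then it holds with some exponent $\tilde q>q$. This follows from (a) and the self-improvement of reverse H\"older inequalities \cite{Ge,CF}.
\end{itemize}
By (a) and Theorem \ref{thm2}, statement $(i)$ is equivalent to \eqref{Eq}. We also note that \eqref{cone2} and $\sigma_\K(\Delta_\rho(P_0))\approx\rho^{4m+1}$ imply
\begin{equation}\label{point}
|u(P)|\lesssim\lambda(P)^{-(4m+1)/p}\|N(u)\|_p\qquad(u\in C(\D),\ P\in\D).
\end{equation}

\subsection{Proof that $(ii)$ implies $(i)$}
Let $\Delta=\Delta_r(P_0)$ and $f\in C_c(\Delta)$. By \eqref{point} and $(ii)$, $|u_f(P^+)|\lesssim r^{-(4m+1)/p}\|f\|_p$. By duality,
\[
\Bigl(\fint_\Delta(K_\K^{P^+})^q\d\sigma_\K\Bigr)^{1/q}\lesssim r^{-(4m+1)}=r^{-n}r^{1-m}.
\]
In view of \eqref{kernels} and the elliptic Harnack inequality, this is \eqref{Eq}.

\subsection{Proof that $(i)$ implies $(ii)$}
Let $s<p$ be the exponent dual to $\tilde q$. Fix $P_0\in\Sigma$ and $P\in\Gamma(P_0)$, and put $\rho_j:=2^j\|P_0^{-1}\circ P\|$. We claim that every Borel function $f$ on $\Sigma$ satisfies
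\begin{equation}\label{tails}
\int_\Sigma|f|\d\omega_\K^P\lesssim\sum_{j\geq0}2^{-j\alpha}\Bigl(\fint_{\Delta_{\rho_j}(P_0)}|f|^s\d\sigma_\K\Bigr)^{1/s}.
\end{equation}
We may assume that $P_0=0$. Let $\mu_\rho:=\rho^{-n}\omega_\E^{\rho e_m}\otimes\d Z$. By Lemma \ref{upper} and \eqref{ellchain},
\begin{equation}\label{poly}
\omega_\K^{P'}\lesssim(\rho/\lambda(P'))^{n+\gamma}\mu_\rho\qquad(P'\in\D\cap Q_\rho).
\end{equation}
By \eqref{cone1} this gives $\omega_\K^P\lesssim\mu_{\rho_3}$. If $j\geq2$ and $0\leq g\in C_c(\Sigma)$ vanishes on $\Delta_{\rho_j}$, then \eqref{poly} and Lemma \ref{growth} give $u_g(P)\lesssim2^{-j\alpha}\int g\d\mu_{\rho_j}$. Since $\mu_{\rho_j}\approx\mu_{\rho_{j+2}}$, it follows that
\[
\omega_\K^P\lesssim2^{-j\alpha}\mu_{\rho_{j+2}}\quad\text{on }\Delta_{\rho_{j+2}}\setminus\Delta_{\rho_{j+1}}.
\]
Finally, H\"older's inequality and \eqref{Eq} with exponent $\tilde q$ give
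\[
\int_{\Delta_\rho}|f|\d\mu_\rho\lesssim\Bigl(\fint_{\Delta_\rho}|f|^s\d\sigma_\K\Bigr)^{1/s}.
\]
Summing over $\Delta_{\rho_3}$ and the annuli proves \eqref{tails}.

For $f\in L^p(\Sigma,\d\sigma_\K)$ define $u_f(P):=\int f\d\omega_\K^P$. Taking $P_0=\hat P$ in \eqref{tails}, we find $|u_f(P)|\lesssim\lambda(P)^{-(4m+1)/p}\|f\|_p$. Hence $u_f$ is a locally uniform limit of solutions with data in $C_c(\Sigma)$, and so it is a solution. Next, \eqref{tails} gives $N(u_f)\lesssim(\mathcal M|f|^s)^{1/s}$, where $\mathcal M$ is the maximal operator over surface cubes. As $(\Sigma,d,\sigma_\K)$ is a space of homogeneous type and $s<p$, the maximal theorem \cite{CW} yields $\|N(u_f)\|_p\lesssim\|f\|_p$. Lastly, for any $g\in C_c(\Sigma)$,
\[
\limsup_{\Gamma(P_0)\ni P\to P_0}|u_f(P)-f(P_0)|\leq N(u_{f-g})(P_0)+|f-g|(P_0).
\]
The right side can be made arbitrarily small in $L^p$. Thus $u_f$ has non-tangential limit $f$ almost everywhere, and $(ii)$ holds.

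\subsection{Proof of uniqueness}
Once more we integrate out $Z$. Assume $(i)$, and let $u$ be a solution with $N(u)\in L^p$ whose non-tangential limits vanish almost everywhere. Define
\[
w(X):=\|u(X,\cdot)\|_{L^p(\R^{m+1})},\qquad F_\epsilon(\xi):=\|N_\epsilon(u)(\xi,\cdot)\|_{L^p(\R^{m+1})},\qquad H_\epsilon(X):=\int F_\epsilon\d\omega_\E^X.
\]
By dominated convergence, $\|F_\epsilon\|_{L^p(\sigma_\E)}=\|N_\epsilon(u)\|_p\to0$ as $\epsilon\to0$. For functions independent of $Z$, \eqref{tails} and Lemma \ref{average} give
\[
\int|F|\d\omega_\E^X\lesssim\lambda(X)^{-(m-1)/p}\|F\|_{L^p(\sigma_\E)}.
\]
Therefore $H_\epsilon(X)\to0$ for each $X\in\Omega$. By the same estimate and density, $H_\epsilon$ solves $\L_\E H_\epsilon=0$ in $\Omega$ and is bounded on the closure of $\Omega_\epsilon:=\{\lambda>\epsilon\}$.

Suppose that $\lambda(X)=\epsilon$. By \eqref{cone2}, $w(X)\leq F_\epsilon(\xi)$ for all $\xi\in I_{b\epsilon}(\hat X)$. Moreover $\omega_\E^X(I_{b\epsilon}(\hat X))\gtrsim1$. To see this, take $\varphi\in C_c(I_{b\epsilon}(\hat X))$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $I_{b\epsilon/2}(\hat X)$. Lemma \ref{barrier}, applied to $1-h_\varphi$, gives $h_\varphi\geq1/2$ at $\hat X+(\epsilon/C)e_m$, and the Harnack inequality carries the bound to $X$. We conclude that $w\lesssim H_\epsilon$ on $\partial\Omega_\epsilon$, uniformly in $\epsilon$.

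The domain $\Omega_\epsilon$ satisfies \eqref{hyp}, and $u$ is bounded on $\overline{\Omega_\epsilon}\times\R^{m+1}$ by \eqref{point}. So Lemma \ref{average} applies in $\Omega_\epsilon\times\R^{m+1}$ to both $u$ and $H_\epsilon$. Let $\omega^X_{\E,\epsilon}$ be the elliptic measure of $\Omega_\epsilon$. Taking $L^p(\R^{m+1})$ norms in \eqref{conv} and using Minkowski's inequality, we obtain
\[
w(X)\leq\int_{\partial\Omega_\epsilon}w\d\omega^X_{\E,\epsilon}\lesssim\int_{\partial\Omega_\epsilon}H_\epsilon\d\omega^X_{\E,\epsilon}=H_\epsilon(X)\qquad(X\in\Omega_\epsilon).
\]
Letting $\epsilon\to0$ gives $w=0$, and hence $u=0$. Theorem \ref{thm3} is proved.\qed

\end{document}
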